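\documentclass[pra,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\AGM}{AGM}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{An Exact Planck Spectrum from Bounded Motion: All-Mode Solution of the Oscillatory Unruh Effect in a Cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The parametric amplifier model of a photodetector oscillating in a cavity gives a temperature that depends on coupling and damping, an instability, and less than one ebit of steady state entanglement. We solve the $1+1$~D problem exactly for derivatively coupled harmonic detectors that oscillate at twice the fundamental cavity frequency. The solution keeps every cavity mode and is stable at any subluminal speed, coupling strength and nonzero cavity loss. When the motion is caused by a sinusoidal force, the harmonics seen by the detector obey Planck's law exactly, with $k_BT=(\hbar a_{\max}/2\pi c)\AGM(1,c/v_{\max})$, where AGM is the arithmetic-geometric mean. In a ring cavity, a weakly coupled, lossless detector tuned to an odd harmonic relaxes to the Gibbs state at this temperature. Two such detectors relax to a pure thermofield double state, whose entanglement grows without bound as $v_{\max}\to c$.
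\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

A photodetector that moves uniformly through the vacuum never clicks. If it has a constant proper acceleration $a_0$, quantum field theory predicts instead that it warms up to the temperature $k_BT=\hbar a_0/2\pi c$ \cite{Unruh}. This Unruh effect (UE) has three distinguishing features. The spectrum is exactly Planckian, the temperature is fixed by the motion alone, and the modes seen by two oppositely accelerating observers are in a pure entangled state, the thermofield double.

Constant acceleration cannot be kept up in a laboratory. Many proposals therefore use periodic motion, for which these features are generally lost. On a circular orbit the effective temperature depends on the detector frequency \cite{Bell}, and confining the field adds resonance peaks \cite{Bunney}. For linear oscillations in $3+1$~D, including the sinusoidally forced worldline of Chen and Tajima \cite{Chen}, late time temperatures have been computed numerically, and they depart from Unruh's formula evaluated at the mean acceleration \cite{Doukas,Lin}. Multimode cavities have also been treated numerically \cite{Brown}. In particular, a detector crossing a chain of cavities with alternating acceleration reaches a temperature proportional to that acceleration, but with a slope close to $1/2$ in place of $1/2\pi$ \cite{Vriend}.

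The work closest to ours is that of Wang, Blencowe, Wilson and Rimberg \cite{WBWR}, who considered a harmonic detector of frequency $\omega_d$ oscillating at frequency $\Omega=\omega_c+\omega_d$ in a $1+1$~D cavity of fundamental frequency $\omega_c$. Keeping one cavity mode and the lowest harmonics of the motion, and making a rotating wave approximation (RWA), they obtained a non-degenerate parametric amplifier (NDPA), $H=\hbar\lambda_p(a^\dag b^\dag+ab)$. With a common damping rate $\gamma$, its steady state photon number and logarithmic negativity are
\begin{equation}
\langle b^\dag b\rangle=\frac{2\eta^2}{1-4\eta^2},\qquad E_{\mathcal N}=\log_2(1+2\eta)<1,\qquad \eta=\frac{\lambda_p}{\gamma}<\frac12 .
\label{ndpa}
\end{equation}
The temperature here depends on the coupling and damping, and the instability at $\eta=1/2$ limits the entanglement to one ebit. The same authors proposed a circuit analogue based on a film bulk acoustic resonator (FBAR). Later work has extended the single mode description to qubit detectors \cite{BW,Agusti} and to dense clouds of detectors \cite{WB}.

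In this paper we show that an oscillating detector in a cavity can display all three features of the UE. We take $\Omega=2\omega_c$ and $\omega_d=m\omega_c$, with $m$ a positive integer. For $m=1$ this is the resonance condition of Ref.~\cite{WBWR}, at one of the commensurate frequency ratios that had to be excluded there because infinitely many modes become resonant.

First, we solve the open system exactly, with no mode truncation, harmonic expansion or RWA, and find that it has no instability. Second, for the worldline produced by a sinusoidal force, we prove that all the harmonics $m$ are populated according to Planck's law at the single temperature
\begin{equation}
k_BT=\frac{\hbar a_{\max}}{2\pi c}\,\AGM\!\left(1,\frac{c}{v_{\max}}\right).
\label{temp}
\end{equation}
Here $a_{\max}$ is the peak proper acceleration, $v_{\max}$ is the peak speed, and $\AGM(x,y)$ is the common limit of the iteration $(x,y)\to((x+y)/2,\sqrt{xy})$. Third, we show that two weakly coupled, lossless detectors moving in antiphase relax to the thermofield double at this temperature, with
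\begin{equation}
E_{\mathcal N}=\log_2\coth\frac{\hbar\omega_{d0}}{4k_BT},
\label{tfd}
\end{equation}
where $\omega_{d0}$ is their rest frame frequency. This has no ceiling. For $m=1$, no other worldline in our class gives a pure state. We know of no earlier periodic worldline for which an exact Planck law has been established.

Several of our tools are well known. Conformal maps were introduced for moving mirrors by Moore \cite{Moore} and by Fulling and Davies \cite{FD}, and have been used to relate detectors in different spacetimes \cite{Hotta}. Law solved the cavity problem for a \emph{mirror} on a trajectory with the same shape as ours \cite{Law}. The reflection symmetry used in Appendix~\ref{app:planck} is the one behind Schwarz's conformal map of an ellipse onto a disk \cite{Nehari}. That a two-mode squeezed reservoir can entangle two systems beyond the NDPA limit is known from reservoir engineering \cite{WangClerk,Woolley}.

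Section~\ref{sec:system} defines the model and Sec.~\ref{sec:solving} solves it. Section~\ref{sec:planck} gives the Planck spectrum and the state of one detector, and Sec.~\ref{sec:two} treats two detectors. Section~\ref{sec:circuit} describes an FBAR counterpart of the $m=1$ dynamics. After the conclusion, Appendix~\ref{app:response} derives the response and its stability, Appendix~\ref{app:planck} proves the Planck law and the uniqueness statement, and Appendix~\ref{app:moments} derives the steady state moments.

\section{\label{sec:system}The Detectors and the Cavity}

We consider a massless scalar field $\Phi$ on a ring $-L\le x\le L$, with mode frequencies $n\omega_c=n\pi c/L$. The even part of $\Phi$ is the field of a linear cavity of length $L$ with Neumann ends, so the cavity of Ref.~\cite{WBWR} will be covered too. We use units $\hbar=c=k_B=\omega_c=1$, in which $L=\pi$ and $\Omega=2$.

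The ring holds either detector 1 alone or two identical detectors, on the prescribed worldlines
\begin{equation}
z_1(t)=-z_2(t)=\frac{\pi}{4}+y(t),\qquad y\!\left(t+\frac\pi2\right)=-y(t),\qquad \xi\equiv\max\left|\frac{dy}{dt}\right|<1 .
\label{class}
\end{equation}
Any smooth $y$ with these properties is allowed, for example the sinusoid $y=(\xi/2)\cos2t$. They imply $|y|<\pi/4$, so the detectors never meet. The action is
\begin{equation}
S=\frac12\int dt\,dx\left[(\partial_t\Phi)^2-(\partial_x\Phi)^2\right]
+\sum_j\int d\tau\left\{\frac{\mu}{2}\left[(\partial_\tau Q_j)^2-\omega_{d0}^2Q_j^2\right]+\lambda_0Q_j\frac{d\Phi(t,z_j)}{d\tau}\right\},
\label{action}
\end{equation}
where $\tau$ is proper time and $Q_j$ is an internal oscillator of mass $\mu$. We use the derivative coupling \cite{Raine}, the scalar version of a dipole in an electric field. Integration by parts shows that its resonant matrix elements equal those of the $Q\Phi$ coupling of Ref.~\cite{WBWR} up to a constant factor. The $Q\Phi$ form is unsuitable once all modes are kept, because it makes the energy unbounded below along the constant mode of $\Phi$.

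The ring is damped through a directional coupler at $x=\pm\pi$, which leaves a frequency independent fraction $r\in[0,1)$ of the wave amplitude in the ring. With $u=t-x$, the right-moving waves just after and just before the coupler are related by
\begin{equation}
f^{\rm after}(u)=r f^{\rm before}(u-2\pi)+\sqrt{1-r^2}\,f_R^{\rm in}(u).
\label{coupler}
\end{equation}
Left-moving waves obey the same relation in $v=t+x$, with input $f_L^{\rm in}$. Both inputs are in the laboratory vacuum $|0\rangle$. Each detector may also carry with it an Ohmic bath at zero temperature, which gives it an internal damping rate $\gamma\ge0$.

\section{\label{sec:solving}Solving the Dynamics with All Cavity Modes}

Let $D_0$ be the time average of $d\tau/dt$ and put $\sigma=\tau/D_0$, so that $\sigma$ advances by $\pi/2$ whenever $t$ does. Define a smooth increasing function $\varphi$ by $\varphi(\sigma-\pi/4)=t-z_1$ along the worldline. Shifting $t$ by one and by two half periods, Eq.~(\ref{class}) gives
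\begin{equation}
\varphi(\sigma+\pi/4)=t+z_1,\qquad \varphi(s+\pi)=\varphi(s)+\pi .
\label{phi}
\end{equation}
We now introduce coordinates $(\sigma,\chi)$ throughout the ring:
\begin{equation}
t-x=\varphi(\sigma-\chi),\qquad t+x=\varphi(\sigma+\chi).
\end{equation}
By Eq.~(\ref{phi}), the detectors are at rest at $\chi=\pm\pi/4$ while the coupler stays at rest at $\chi=\pm\pi$. The field action is conformally invariant, and $\sigma$ is proportional to proper time. Absorbing a factor $\sqrt{\mu/D_0}$ into $Q_j$, we therefore have
\begin{equation}
S=\frac12\int d\sigma\,d\chi\left[\dot\Phi^2-(\partial_\chi\Phi)^2\right]
+\sum_j\int d\sigma\left\{\frac12\left(\dot Q_j^2-\omega_d^2Q_j^2\right)+\lambda Q_j\dot\Phi(\sigma,\chi_j)\right\},
\label{static}
\end{equation}
where dots denote $\partial_\sigma$, $\omega_d=D_0\omega_{d0}$ and $\lambda=\lambda_0\sqrt{D_0/\mu}>0$. Since $\varphi(s-2\pi)=\varphi(s)-2\pi$, Eq.~(\ref{coupler}) also keeps its form, with $f^{\rm in}$ replaced by $f^{\rm in}\circ\varphi$.

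The motion has thus disappeared from the equations. It survives only in the state of the inputs
\begin{equation}
J_\pm(s)=\frac{d}{ds}f_\pm^{\rm in}(\varphi(s))=\int_0^\infty d\omega\sqrt{\frac{\omega}{4\pi}}\left[c_\pm(\omega)e^{-i\omega s}+{\rm h.c.}\right],\qquad f_\pm^{\rm in}=\frac{f_R^{\rm in}\pm f_L^{\rm in}}{\sqrt2}.
\label{inputs}
\end{equation}
The commutator $[J(s),J(s')]=\frac i2\delta'(s-s')$ is unchanged by reparametrization, so the $c_\pm(\omega)$ are canonical. The fields $J_+$ and $J_-$ are independent and are in the same zero-mean Gaussian state.

For two detectors the combinations $Q_\pm=(Q_1\pm Q_2)/\sqrt2$ decouple. Summing over round trips (Appendix~\ref{app:response}) gives, for the Fourier components,
\begin{equation}
\left[\omega_d^2-\omega^2-i\omega\left(\lambda^2Z_\pm+\gamma\right)\right]Q_\pm=\lambda S_\pm J_\pm+2\sqrt\gamma\,J_0 .
\label{exact}
\end{equation}
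Here $J_0$ is the noise of the internal baths, independent for the two signs. It has the expansion (\ref{inputs}) with operators $c_0(\omega)$ that annihilate the state. With $R=re^{2\pi i\omega}$ and $F=\sqrt{1-r^2}/(1-R)$, the coefficients are
\begin{equation}
Z_\pm=\frac{(1\pm e^{i\pi\omega/2})(1\pm re^{3i\pi\omega/2})}{2(1-R)},\qquad
S_+=2F\cos\frac{\pi\omega}{4},\qquad S_-=2iF\sin\frac{\pi\omega}{4}.
\label{ZS}
\end{equation}
A single detector in the ring obeys Eq.~(\ref{exact}) with the replacements
\begin{equation}
Z_\pm\to\frac{Z_++Z_-}{2},\qquad S_\pm J_\pm\to\frac{S_+J_++S_-J_-}{\sqrt2}.
\label{single}
\end{equation}
For $r=0$ this is a detector on an open line. A single detector in the linear Neumann cavity, with end reflectivity $r$, obeys the equation for $Q_+$.

Let $G(\omega)$ be the inverse of the square bracket in Eq.~(\ref{exact}). Appendix~\ref{app:response} shows that its poles lie a finite distance below the real axis. The only exception is an undamped $Q_\pm$ tuned to an even harmonic for which it sits at a node, and is therefore decoupled. Apart from this case, initial disturbances decay exponentially, and Eq.~(\ref{exact}) gives the unique steady state for every $\lambda$, $r<1$ and $\xi<1$.

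\section{\label{sec:planck}Planck Spectrum and Detector Temperature}

\subsection{The vacuum in the modes of the detector}

Let $\theta=\varphi^{-1}$ and define
\begin{equation}
C_{mn}=\frac1{2\pi}\int_0^{2\pi}du\,e^{im\theta(u)-inu}.
\end{equation}
In a closed ring the frequencies in Eq.~(\ref{inputs}) are integers. For either parity, the modes $c_m$ are then related to the laboratory modes $a_n$ by
\begin{equation}
c_m=\sum_{n\ge1}\sqrt{\frac nm}\left(C_{mn}a_n+C_{m,-n}a_n^\dag\right),
\label{bogo}
\end{equation}
and their vacuum moments are
\begin{equation}
N_m=\langle c_m^\dag c_m\rangle=\sum_{n\ge1}\frac nm|C_{m,-n}|^2,\qquad
M_m=\langle c_m^2\rangle=\sum_{n\ge1}\frac nm C_{mn}C_{m,-n}.
\label{NM}
\end{equation}
The same two numbers describe the input noise of the open ring at $\omega=m$ (Appendix~\ref{app:moments}). Parseval's identity gives $\sum_{n\in\mathbb Z}n|C_{mn}|^2=\frac{m}{2\pi}\int_0^{2\pi}\theta'du=m$, that is,
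\begin{equation}
\sum_{n\ge1}\frac nm|C_{mn}|^2=N_m+1 .
\label{degree}
\end{equation}
Photon exchange with the cavity thus always outweighs pair creation, which explains why the NDPA instability is absent.

We now specialize to the worldline \cite{Chen}
\begin{equation}
y(t)=\tfrac12\arcsin(\xi\cos2t).
\label{CT}
\end{equation}
It has $dy/d\tau=-\xi(1-\xi^2)^{-1/2}\sin2t$. It is therefore the exact relativistic response to a sinusoidal force, with peak proper acceleration $a_{\max}=2\xi/\sqrt{1-\xi^2}$. Taking $\sigma=0$ at $t=0$, we prove in Appendix~\ref{app:planck} that for all $m,n\ge1$ and $0<\xi<1$,
\begin{equation}
C_{m,-n}=-(-q)^mC_{mn}^*,\qquad q=\exp\left[-\frac\pi2\,\frac{\AGM(1,\sqrt{1-\xi^2})}{\AGM(1,\xi)}\right].
\label{key}
\end{equation}
Because the factor $(-q)^m$ does not depend on $n$, Eq.~(\ref{bogo}) gives
\begin{equation}
\left[c_m+(-q)^mc_m^\dag\right]|0\rangle=0 .
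\label{annih}
\end{equation}
The motion acts on the vacuum exactly as a set of independent ideal parametric amplifiers, one for each harmonic. Equations (\ref{NM}), (\ref{degree}) and (\ref{key}) give $N_m=q^{2m}(N_m+1)$ and $M_m=-(-q)^m(N_m+1)$. Harmonic $m$ has the rest frame frequency $\omega_{d0}=m/D_0$, so
\begin{equation}
N_m=\frac{q^{2m}}{1-q^{2m}}=\frac{1}{e^{\omega_{d0}/T}-1},\qquad |M_m|=\frac{q^m}{1-q^{2m}},\qquad T=\frac{1}{2D_0\ln(1/q)} .
\label{planck}
\end{equation}
This is Planck's law with one temperature for every $m$. Appendix~\ref{app:planck} also gives $D_0=\sqrt{1-\xi^2}/\AGM(1,\sqrt{1-\xi^2})$. Hence $T=\AGM(1,\xi)/(\pi\sqrt{1-\xi^2})$, which is Eq.~(\ref{temp}).

The ratio of $T$ to the Unruh temperature $a_{\max}/2\pi$ lies between $\xi^{-1/2}$ and $(1+\xi^{-1})/2$. It is $1.12$ at the speed $\xi=0.8$ used in Ref.~\cite{WBWR}, it is $1.005$ at $\xi=0.99$, and it tends to one as $\xi\to1$. For slow motion $q\approx\xi/4$.

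\subsection{The steady state of one detector}

For a pointlike Ohmic coupling the variance of $\dot Q$ diverges logarithmically, even at rest. We therefore describe a detector with $\omega_d=m$ by its slowly varying amplitude $b$, defined through
\begin{equation}
Q(\sigma)=\int_0^\infty\frac{d\omega}{\sqrt{2\omega}}\left[B(\omega)e^{-i\omega\sigma}+{\rm h.c.}\right],\qquad
b(\sigma)=\int_0^\infty d\omega\,B(\omega)e^{-i(\omega-m)\sigma}.
\label{bdef}
\end{equation}
Put $\varepsilon=\sqrt{(\lambda^2+\gamma)/m}\le1$. Appendix~\ref{app:moments} shows that $[b,b^\dag]=1$ exactly, and that $Q=(be^{-im\sigma}+{\rm h.c.})/\sqrt{2m}$ up to a root mean square error $O(\varepsilon)$. For a single detector in the ring, on any worldline (\ref{class}), it also gives
\begin{equation}
\langle b^\dag b\rangle=pN_m+O(\varepsilon)\quad(\text{all }m),\qquad \langle b^2\rangle=O(\varepsilon)\quad(m\text{ odd}),
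\label{gibbs}
\end{equation}
where $p=1-(2\gamma/\pi)\int_0^\infty\omega^2|G|^2d\omega$ is the fraction of the detector's decay that goes through the field. The constants in the error terms depend only on $m$ and on the worldline. In particular, they are uniform in $r\in[0,1)$.

A detector whose only environment is the field has $p=1$. On the worldline (\ref{CT}) with $m$ odd, its weak coupling steady state is then the Gibbs state at the temperature (\ref{temp}). In contrast to Eq.~(\ref{ndpa}), this temperature depends neither on the harmonic chosen nor on the ratio of coupling to cavity damping.

\section{\label{sec:two}Two Detectors and Their Entanglement}

By Eq.~(\ref{ZS}), at harmonic $m$ the two detectors are driven by the modes
\begin{equation}
d_{1,2}=\cos\frac{\pi m}{4}\,c_{+,m}\pm i\sin\frac{\pi m}{4}\,c_{-,m}.
\end{equation}
Since $[d_1,d_2^\dag]=\cos(\pi m/2)$, these are independent oscillators when $m$ is odd. On the worldline (\ref{CT}), Eq.~(\ref{annih}) then shows that $d_1-q^md_2^\dag$ and $d_2-q^md_1^\dag$ annihilate the vacuum. The state of each such pair is therefore exactly
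\begin{equation}
\sqrt{1-q^{2m}}\sum_{n=0}^\infty e^{-n\omega_{d0}/2T}|n\rangle_1|n\rangle_2 .
\label{tfdstate}
\end{equation}
This has the same form as the Minkowski vacuum written in the modes of two Rindler wedges \cite{Unruh}, although here there is no horizon.

A cavity of high finesse transfers this state to the detectors. Define the cavity damping rate $\kappa=(1-r)/\pi$ and the coupling rate $g=\lambda/\sqrt{4\pi}$. Take $\omega_d=m$ odd, and let $\lambda\to0$ with $\kappa/g>0$ and $\gamma/g\ge0$ held fixed. This corresponds to working at fixed $\eta$ in Eq.~(\ref{ndpa}). For any worldline (\ref{class}), Appendix~\ref{app:moments} shows that the steady state moments converge to
\begin{equation}
\langle b_j^\dag b_j\rangle=pN_m,\qquad \langle b_1b_2\rangle=-pM_m,\qquad \langle b_j^2\rangle=\langle b_1^\dag b_2\rangle=0,\qquad
p=\frac{4g^2\kappa}{(\kappa+\gamma)(4g^2+\kappa\gamma)} .
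\label{two}
\end{equation}
The partially transposed covariance matrix has smallest symplectic eigenvalue $\frac12+pN_m-p|M_m|$. On the worldline (\ref{CT}), the logarithmic negativity \cite{Vidal} between the detectors is therefore
\begin{equation}
E_{\mathcal N}=-\log_2\left(1-\frac{2pq^m}{1+q^m}\right).
\label{EN}
\end{equation}

For $\gamma=0$ we have $p=1$ at every value of $g/\kappa$. The detectors are then in the pure state (\ref{tfdstate}), up to a local phase, and Eq.~(\ref{EN}) becomes Eq.~(\ref{tfd}). With $m=1$ the entanglement exceeds one ebit when $q>1/3$, which holds for $\xi\ge0.915$, and it is $1.50$ ebits at $\xi=0.99$. As the peak Lorentz factor $\Gamma=(1-\xi^2)^{-1/2}$ increases, it grows slowly but without bound, as $\log_2[(8/\pi^2)\ln4\Gamma]$.

Exceeding one ebit requires $p>1/2$, and hence detectors that are less damped than the cavity. An NDPA cannot exploit such an asymmetry: its one ebit ceiling persists for unequal rates \cite{WangClerk}, and for $\gamma=0$ it has no steady state. A single lossless detector in the linear cavity corresponds to $b_+=(b_1+b_2)/\sqrt2$. It has the Planck photon number (\ref{planck}), but its state is a squeezed vacuum.

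Finally, the worldline (\ref{CT}) is singled out by the entanglement it produces. The Cauchy-Schwarz inequality and Eq.~(\ref{degree}) give $|M_m|^2\le N_m(N_m+1)$, and for $p=1$ the state (\ref{two}) is pure exactly when equality holds. Appendix~\ref{app:planck} proves that for $m=1$ equality holds only for Eq.~(\ref{CT}), up to a shift of time. Among the worldlines (\ref{class}) with a given $N_1$, the sinusoidal force is thus the unique maximizer of $E_{\mathcal N}$. A sinusoidal displacement always leaves the detectors in a mixed state.

\section{\label{sec:circuit}An FBAR Circuit Counterpart}

An FBAR surface moves at about $1~{\rm m/s}$, so its own value of $q$ is negligible. The weak coupling dynamics of one harmonic can nevertheless be imitated at large $q$. In this section only, we work within the RWA and the Markovian input-output theory \cite{Gardiner}, as in Ref.~\cite{WBWR}. The construction is an instance of the reservoir engineering of Refs.~\cite{WangClerk,Woolley}.

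Take two copies of the device of Ref.~\cite{WBWR}, each with normal mode frequencies $\omega_1$ and $\omega_2$, and drive both FBARs at $\omega_1+\omega_2$. Call the modes of the first copy $(b_1,a_2)$ and those of the second $(a_1,b_2)$. Suppose that weak static links exchange photons between the modes of equal frequency at a rate $g_0>\lambda_p$. For a suitable relative phase of the drives,
\begin{equation}
H=b_1^\dag(g_0a_1+\lambda_pa_2^\dag)+b_2^\dag(g_0a_2+\lambda_pa_1^\dag)+{\rm h.c.}
=g\sum_{j}\left(b_j^\dag d_j+{\rm h.c.}\right),\qquad g=\sqrt{g_0^2-\lambda_p^2}.
\end{equation}
The $d_j$ defined by this equation are canonical, and the vacuum of $a_1,a_2$ is their state (\ref{tfdstate}) with $m=1$ and $q=\lambda_p/g_0$. If the $a_j$ are damped at rate $\kappa$ and the $b_j$ at rate $\gamma$, then
\begin{equation}
\frac{d\,d_j}{dt}=-\frac\kappa2d_j-igb_j+\sqrt\kappa\,d_j^{\rm in},\qquad
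\frac{db_j}{dt}=-\frac\gamma2b_j-igd_j+\sqrt\gamma\,b_j^{\rm in}.
\end{equation}
Up to constant phases, the Fourier solution has the amplitudes (\ref{limitamp}) of Appendix~\ref{app:moments}, so Eq.~(\ref{EN}) applies. The choice $\kappa=2g$ gives $p=(1+\gamma/2g)^{-2}$.

As an example, take the estimate $\lambda_p=2.45\times10^4~{\rm s}^{-1}$ of Ref.~\cite{WBWR} and $q=0.6$, so that $g=3.3\times10^4~{\rm s}^{-1}$. With $\gamma=3.6\times10^3~{\rm s}^{-1}$ we find $p=0.90$ and $E_{\mathcal N}=1.6$. This requires a detector quality factor of $10^7$ at $5.7$~GHz, a hundred times that assumed in Ref.~\cite{WBWR}, and frequency matching to well within $g$. The circuit reproduces the entangled steady state. Since it contains only one harmonic, it would not test the Planck law.

\section{\label{sec:conclusion}Conclusion}

At twice the fundamental cavity frequency, an oscillating detector is exactly equivalent to a static one driven by a reparametrized vacuum. This replaces the approximate NDPA description with a solution that includes all modes and is stable at any coupling. For a sinusoidal force, the harmonics obey Planck's law at the temperature (\ref{temp}), which tends to Unruh's as the peak speed approaches $c$. Weakly coupled, lossless detectors thermalize at this temperature, and a pair of them reaches a pure state whose entanglement has no one ebit ceiling.

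These results assume one spatial dimension, prescribed motion and a frequency independent coupler. The Planck law is established at the harmonics $\omega_d=m\omega_c$, and we make no claim about frequencies between them. Incommensurate drive frequencies, for which the NDPA model was designed, are outside the exact solution. It would be interesting to know whether a bounded worldline in $3+1$~D can have the same property.

\appendix

\section{\label{app:response}Derivation of the response and its stability}

The action (\ref{static}) and the internal baths give
\begin{equation}
\ddot\Phi-\partial_\chi^2\Phi=-\lambda\sum_j\dot Q_j\,\delta(\chi-\chi_j),\qquad
\ddot Q_j+\gamma\dot Q_j+\omega_d^2Q_j=\lambda\dot\Phi(\sigma,\chi_j)+2\sqrt\gamma\,J_{0j}.
\end{equation}
Each detector launches a wave with $\dot\Phi=-\lambda\dot Q_j/2$ in each direction. At frequency $\omega$, a round trip multiplies a wave by $R$. The detectors are joined by an arc of length $\pi/2$, and by an arc of length $3\pi/2$ that contains the coupler. Summing the geometric series, with $J_{R,L}=(J_+\pm J_-)/\sqrt2$,
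\begin{equation}
\dot\Phi(\chi_1)=F\left(e^{i\pi\omega/4}J_R+e^{-i\pi\omega/4}J_L\right)
+\frac{i\omega\lambda}{2}\,\frac{(1+R)Q_1+(e^{i\pi\omega/2}+re^{3i\pi\omega/2})Q_2}{1-R}.
\end{equation}
The field at $\chi_2$ follows by exchanging $Q_1\leftrightarrow Q_2$ and $J_R\leftrightarrow J_L$. Sums and differences give Eqs.~(\ref{exact}) and (\ref{ZS}), and omitting $Q_2$ gives Eq.~(\ref{single}).

Put $R_1=\pm e^{i\pi\omega/2}$ and $R_2=\pm re^{3i\pi\omega/2}$, so that $R_1R_2=R$ and
\begin{equation}
\frac1{Z_\pm}=\frac{1-R_1}{1+R_1}+\frac{1-R_2}{1+R_2}.
\end{equation}
For real $\omega$ the first term is imaginary and the second has real part $(1-r^2)/|1+R_2|^2$. Therefore
\begin{equation}
4\,{\rm Re}\,Z_\pm=|F|^2|1+R_1|^2=|S_\pm|^2 .
\label{fdt}
\end{equation}

Let $Z$ stand for $Z_+$, $Z_-$ or their mean. It is analytic and bounded in a half plane ${\rm Im}\,\omega\ge-\epsilon_0$ with $\epsilon_0>0$. By Eq.~(\ref{fdt}) and the Poisson formula, ${\rm Re}\,Z\ge0$ for ${\rm Im}\,\omega\ge0$. For ${\rm Im}\,\omega>0$, put $\zeta=-i\omega$. Then $G^{-1}/\zeta=\zeta+\omega_d^2/\zeta+\lambda^2Z+\gamma$ has positive real part, so $G$ has no pole there.

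A real pole requires $\gamma=0$ and ${\rm Re}\,Z=0$. This never occurs for the mean, since $|S_+|^2+|S_-|^2>0$. For $Z_\pm$ it requires $R_1=-1$, so that $Z_\pm=0$ and $\omega_d=|\omega|$ is an even integer. This is the excluded case. Finally, $|G|\le2/|\omega|^2$ for large $|\omega|$ in the half plane, so $G$ has only finitely many poles in it. They all lie strictly below the real axis, and shifting the Fourier contour downward shows that the impulse response decays exponentially.

\section{\label{app:planck}Derivation of the Planck law and of its uniqueness}

We use standard identities for Jacobi's elliptic functions \cite{WW}, with complementary modulus $k'=(1-\xi)/(1+\xi)$, modulus $k=2\sqrt\xi/(1+\xi)$, and quarter periods $K$ and $K'$.

We first show that the worldline (\ref{CT}) has
\begin{equation}
\varphi(s)=\am(2Ks/\pi).
\label{am}
\end{equation}
This function generates the curve $u=\am w$, $v=\am(w+K)$, where $w=2K\sigma/\pi-K/2$. The identities $\sn(w+K)=\cn w/\dn w$ and $\cn(w+K)=-k'\sn w/\dn w$ give $\cos u\cos v+k'\sin u\sin v=0$. Equivalently, $\cos2z_1=-\xi\cos2t$. Since $0<v-u<\pi$, this is Eq.~(\ref{CT}). Moreover $\dn w\,\dn(w+K)=k'$, so $d\tau^2=du\,dv=k'dw^2$. Thus $\sigma$ is proportional to proper time, as required, and $D_0=2K\sqrt{k'}/\pi$.

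Next consider $W(s)=e^{i\varphi(s)}=\cn w+i\sn w$, now with $w=2Ks/\pi$. In the strip $0\le{\rm Im}\,w\le2K'$, the poles of $\sn$ and $\cn$ lie on the line ${\rm Im}\,w=K'$. They cancel in $W$, because
\begin{equation}
\cn(w+iK')+i\sn(w+iK')=\frac{i(1-\dn w)}{k\sn w}=\frac{ik\sn w}{1+\dn w}
\end{equation}
is regular for real $w$. Both $\sn$ and $\cn$ are invariant under $w\to2K+2iK'-w$. Hence $W$ is $2\pi$-periodic, is analytic for $0\le{\rm Im}\,s\le\pi K'/K$, and obeys $W(s_*-s)=W(s)$ with $s_*=\pi+i\pi K'/K$. Note that $e^{is_*}=-q$, where $q=e^{-\pi K'/K}$. Moving the contour to the top of the strip and substituting $s\to s_*-s$, we obtain for $m,n\ge1$
\begin{equation}
\int_0^{2\pi}ds\,e^{ims}W(s)^n=(-q)^m\int_0^{2\pi}ds\,e^{-ims}W(s)^n .
\label{reflect}
\end{equation}
An integration by parts, followed by the substitution $u=\varphi(s)$, gives
\begin{equation}
C_{mn}=\frac{m}{2\pi n}\int_0^{2\pi}ds\,e^{ims-in\varphi(s)}\qquad(n\ne0).
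\end{equation}
The two integrals in Eq.~(\ref{reflect}) are thus $-(2\pi n/m)C_{m,-n}$ and $(2\pi n/m)C_{mn}^*$, which proves the first relation in Eq.~(\ref{key}).

Gauss's formulas $K=\pi/[2\AGM(1,k')]$ and $K'=\pi/[2\AGM(1,k)]$, together with one step of the AGM iteration, give
\begin{equation}
K=\frac{\pi(1+\xi)}{2\AGM(1,\sqrt{1-\xi^2})},\qquad K'=\frac{\pi(1+\xi)}{4\AGM(1,\xi)} .
\end{equation}
The expressions for $q$ and $D_0$ in Sec.~\ref{sec:planck} follow. As $\xi$ increases from $0$ to $1$, so does $q$.

For uniqueness, take any worldline (\ref{class}) with $|M_1|^2=N_1(N_1+1)$. Equality in the Cauchy-Schwarz inequality means that $C_{1,-n}=qC_{1n}^*$ for all $n\ge1$ and some constant $q$. Equation (\ref{degree}) gives $|q|<1$, and shifting the origin of $\sigma$ makes $q\ge0$. The function
\begin{equation}
P(u)=e^{i\theta(u)}-qe^{-i\theta(u)}
\end{equation}
then has no negative Fourier frequencies.

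Let $\varphi_q$ be the function (\ref{am}) with this value of $q$, and set $\varphi_0(s)=s$. Equation (\ref{reflect}) with $n=1$ shows that the absolutely convergent Fourier series of $e^{i\varphi_q}$ has the form
\begin{equation}
e^{i\varphi_q(s)}=\sum_{m\ge1}W_m\left[(e^{is})^m+(-qe^{-is})^m\right].
\end{equation}
At $s=\theta(u)$, each bracket is a power sum of two numbers with sum $P(u)$ and constant product $-q$, and so is a polynomial in $P(u)$. Hence $\psi(u)=e^{i\varphi_q(\theta(u))}$ has no negative frequencies. It has no constant term either, since $\psi(u+\pi)=-\psi(u)$. As $\psi$ has unit modulus and winds once, Parseval's identity gives $\sum_{n\ge1}|\psi_n|^2=1=\sum_{n\ge1}n|\psi_n|^2$. Only $\psi_1$ can be nonzero, so $\varphi=\varphi_q+{\rm const}$. This is the worldline (\ref{CT}) up to a shift of time.

\section{\label{app:moments}Derivation of the steady state moments}

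Throughout this appendix $\omega_d=m$, and the worldline is any member of the class (\ref{class}).

\subsection{Concentration of the response}

Write the right side of Eq.~(\ref{exact}), or its version (\ref{single}), as $\sum_lt_lJ_l$ with $l\in\{+,-,0\}$. Then $B=\sum_lA_lc_l$ with $A_l=\omega Gt_l/\sqrt{2\pi}$. By Eq.~(\ref{fdt}), $\sum_l|t_l|^2=4(\lambda^2{\rm Re}\,Z+\gamma)$, so
\begin{equation}
\rho(\omega)\equiv\sum_l|A_l|^2=\frac2\pi\,\omega\,{\rm Im}\,G,\qquad G(i\zeta)=\int_0^\infty\frac{\rho\,d\omega}{\omega^2+\zeta^2}.
\end{equation}
The second relation is the Kramers-Kronig formula. Its limit $\zeta\to\infty$ gives $\int\rho\,d\omega=1$, that is, $[b,b^\dag]=1$. We also have $G(0)=1/m^2$ and $G(im)=1/(2m^2+m\Sigma)$, where $\Sigma=\lambda^2Z(im)+\gamma$. Equation (\ref{ZS}) gives
\begin{equation}
0<Z(im)\le\frac{(1+e^{-\pi/2})(1+e^{-3\pi/2})}{2(1-e^{-2\pi})}<1
\end{equation}
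for every $r$. Combining these three sum rules,
\begin{equation}
\int_0^\infty\rho\left(1-\frac m\omega\right)^2d\omega\le
\int_0^\infty\rho\left(1+\frac{m^2}{\omega^2}-\frac{4m^2}{\omega^2+m^2}\right)d\omega
=\frac{2\Sigma}{2m+\Sigma}\le\varepsilon^2 ,
\label{conc}
\end{equation}
where the first step uses $\omega^2+m^2\ge2m\omega$. With $\nu=\omega-m$, it follows that
\begin{equation}
\int_{|\nu|\ge1/2}\rho\,d\omega\le(2m+1)^2\varepsilon^2,\qquad
\int_{|\nu|<1/2}|\nu|\rho\,d\omega\le\left(m+\tfrac12\right)\varepsilon .
\label{tails}
\end{equation}

\subsection{The input noise}

For a real test function $h$, the vacuum variance of either input $J_\pm$ is
\begin{equation}
\left\langle\left(\int hJ\,ds\right)^2\right\rangle=\frac1{8\pi}\iint ds\,ds'\,[h(s)-h(s')]^2\frac{\varphi'(s)\varphi'(s')}{[\varphi(s)-\varphi(s')]^2}.
\end{equation}
Since $\varphi'/D_0$ is a Doppler factor, $\max\varphi'/\min\varphi'\le\Lambda\equiv(1+\xi)/(1-\xi)$. The kernel is therefore at most $\Lambda^2/(s-s')^2$, which is $\Lambda^2$ times its value at rest. Applying this to the two Hermitian parts of $O=\int\sum_l\alpha_lc_l\,d\omega$ gives
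\begin{equation}
\|O|0\rangle\|,\ \|O^\dag|0\rangle\|\le\Lambda\Big(\sum_l\int|\alpha_l|^2d\omega\Big)^{1/2}.
\label{bound}
\end{equation}
Since $|\sqrt{m/\omega}-1|\le|m/\omega-1|$, Eqs.~(\ref{conc}) and (\ref{bound}) prove the relation between $Q$ and $b$ stated below Eq.~(\ref{bdef}). By Eqs.~(\ref{tails}) and (\ref{bound}), restricting the integral for $b$ to $|\nu|<1/2$ changes its second moments by $O(\varepsilon)$.

Inside this window, expand $e^{i(m+\nu)\theta(u)}=\sum_nC_n(\nu)e^{i(n+\nu)u}$, so that $C_n(0)=C_{mn}$. In terms of the laboratory input modes $a(\omega)$, Eq.~(\ref{inputs}) gives
\begin{equation}
\sqrt{m+\nu}\,c(m+\nu)=\sum_{n+\nu>0}\sqrt{n+\nu}\,C_n(\nu)\,a(n+\nu)+\sum_{n+\nu<0}\sqrt{|n+\nu|}\,C_n(\nu)\,a^\dag(|n+\nu|).
\end{equation}
Hence $\langle c^\dag(m+\nu)c(m+\nu')\rangle=N(\nu)\delta(\nu-\nu')$ and $\langle c(m+\nu)c(m+\nu')\rangle=M(\nu)\delta(\nu+\nu')$, with
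\begin{equation}
N(\nu)=\sum_{n+\nu<0}\frac{|n+\nu|\,|C_n(\nu)|^2}{m+\nu},\qquad
M(\nu)=\sum_{n+\nu>0}\frac{(n+\nu)C_n(\nu)C_{-n}(-\nu)}{\sqrt{m^2-\nu^2}} .
\end{equation}
Because $\theta(u)-u$ is smooth and periodic, $C_n$ and $\partial_\nu C_n$ decay faster than any power of $n$. Thus $N$ and $M$ are Lipschitz functions, with $N(0)=N_m$ and $M(0)=M_m$. Using Eq.~(\ref{tails}) once more,
\begin{align}
\langle b^\dag b\rangle&=N_m\sum_{l=\pm}\int_0^\infty|A_l|^2d\omega+O(\varepsilon),\label{mom1}\\
\langle b^2\rangle&=M_m\sum_{l=\pm}\int_{-1/2}^{1/2}A_l(m+\nu)A_l(m-\nu)\,d\nu+O(\varepsilon).\label{mom2}
\end{align}
None of the constants depends on $r$ or $\sigma$.

\subsection{One and two detectors}

For one detector, the sum in Eq.~(\ref{mom1}) is $1-\int|A_0|^2d\omega=p$. The integrand in Eq.~(\ref{mom2}), summed over $l$, contains the factor
\begin{equation}
\sum_{l=\pm}S_l(m+\nu)S_l(m-\nu)=4F(m+\nu)F(m-\nu)\cos\frac{\pi m}{2},
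\end{equation}
which vanishes for odd $m$. This proves Eq.~(\ref{gibbs}).

For two detectors we apply Eqs.~(\ref{mom1}) and (\ref{mom2}) to the independent modes $b_\pm=(b_1\pm b_2)/\sqrt2$. Take $m$ odd and let $\lambda\to0$ with $\kappa/g$, $\gamma/g$ and $\nu/g$ fixed. The numerator of $Z_\pm$ tends to $2$, while $1-R\simeq2\pi(\kappa/2-i\nu)$ and $1-r^2\simeq2\pi\kappa$. Up to constant signs, and with relative errors that tend to zero,
\begin{equation}
-iA_+\simeq A_-\simeq\sqrt{\frac{\kappa}{2\pi}}\,\frac{g}{\Delta(\nu)},\qquad
A_0\simeq i\sqrt{\frac{\gamma}{2\pi}}\,\frac{\kappa/2-i\nu}{\Delta(\nu)},\qquad
\Delta(\nu)=\left(\frac\gamma2-i\nu\right)\left(\frac\kappa2-i\nu\right)+g^2 .
\label{limitamp}
\end{equation}
The elementary integrals
\begin{equation}
\int_{-\infty}^\infty\frac{d\nu}{2\pi|\Delta|^2}=\frac{1}{(\kappa+\gamma)(g^2+\kappa\gamma/4)},\qquad
\int_{-\infty}^\infty\frac{\nu^2d\nu}{2\pi|\Delta|^2}=\frac1{\kappa+\gamma}
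\end{equation}
show that the limiting field and bath amplitudes have squared norms $p$ and $1-p$, with $p$ as in Eq.~(\ref{two}). These add up to one, as the exact squared norms do. Pointwise convergence with equal norms implies convergence in $L^2$, here for $\sqrt g\,A_l$ as functions of $\nu/g$. We may therefore insert Eq.~(\ref{limitamp}) into Eqs.~(\ref{mom1}) and (\ref{mom2}). Since $\Delta(-\nu)=\Delta(\nu)^*$, the result is
\begin{equation}
\langle b_\pm^\dag b_\pm\rangle\to pN_m,\qquad \langle b_\pm^2\rangle\to\mp pM_m .
\end{equation}
Transforming back to $b_1$ and $b_2$ gives Eq.~(\ref{two}).

\end{document}
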